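\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\mathrm{Fix}}
\numberwithin{equation}{section}

\begin{document}

\title[The twofold cost of sex under recurrent sweeps]{The twofold cost of sex in a large population undergoing recurrent selective sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the competition between sexual and asexual reproduction in a well-mixed Wright--Fisher population of size $N$, where beneficial mutations arise at rate $U$ and act multiplicatively. Asexual mothers are $C$ times more fertile, and $C=2$ is the twofold cost of sex. In an infinite population sex loses as soon as $C>1$. We prove that in a large finite population it can pay any cost. A group of $n$ sexual founders drawn from an adapting asexual population takes over with a probability tending to one if $\min(NU,1)\log n\to\infty$, and to zero if this quantity tends to zero. When $NU\to0$ and the selection coefficient is below one, an asexual mutant in an adapting sexual population is lost with a probability tending to one if and only if $NU\log N\to\infty$. Neither threshold depends on the cost.
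\end{abstract}

\maketitle

\section*{Introduction}

We study the competition between sexual and asexual individuals in a haploid population which adapts by accumulating beneficial mutations. An asexual female spends nothing on sons, so that, all else being equal, her type doubles its odds in every generation. We ask whether recombination between beneficial mutations can make up for such a cost when there is no epistasis, no spatial structure and no change in the environment. Our main results show that it can, whatever the cost. They give the supply of mutations which sex needs in order to invade, and the supply which it needs in order to resist invasion.

The idea that sex is useful because it unites mutations born in different individuals is due to Fisher \cite{Fi} and Muller \cite{Mu}, and was quantified by Crow and Kimura \cite{CK}. Maynard Smith \cite{MS68} objected that under multiplicative fitness this advantage vanishes in an infinite population, and he later made the twofold cost the central difficulty of the subject \cite{MS78}. Felsenstein \cite{Fe}, building on Hill and Robertson \cite{HR}, traced the advantage to the finiteness of the population. Subsequent work estimated the speed of adaptation under recombination \cite{NSF,WB,PK} and the selection acting on genes which increase recombination \cite{FY,OB,BO,KO}.

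These analyses rest on approximations and simulations, and many of them compare populations which do not compete. To our knowledge it has not been determined whether the mechanism of Fisher and Muller alone can pay for obligate sex in a well-mixed population; see \cite{Ot,HOK,LM} for discussions of the problem. The obstacle is one of time scales. The cost removes $n$ sexual individuals in about $\log n/\log C$ generations, and mutations which appear during the contest may come far too late.

We show that the necessary variation is already present when the contest begins. A selective sweep has a first phase of random growth from one copy, a nearly deterministic second phase, and a third phase during which the former type disappears. In an asexual population, each fitness class is founded by many different mutations during its first phase, and their proportions hardly change afterwards. Asexual individuals cannot use this diversity, but sexual founders can combine it. In a sexual population, many mutations are on their way to fixation at any time, and they soon leave a new clone behind. In both cases we follow a mutation through the sum of the squared fitnesses of its carriers, suitably truncated. This sum obeys a growth inequality which holds for any number of loci and any linkage disequilibrium.

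The model and the theorems are stated in Section \ref{model} and related to earlier results in Section \ref{comparison}. Section \ref{tools} contains the growth estimates. In Section \ref{main} we deduce the theorems from six propositions, which are proved in Sections \ref{asex} to \ref{sex}. Two elementary lemmas are proved in the Appendix.

\section{Model and results}\label{model}

We fix $s>0$ and $C>1$, and write $w=1+s$. A genotype is a finite set $g$ of mutations, and its fitness is $w^{|g|}$. Given two genotypes, $g\otimes g'$ denotes the result of free recombination: each site is copied from $g$ or from $g'$ with probability $1/2$, independently of the other sites.

Each generation consists of $N$ individuals, which are either sexual or asexual. The weight of an individual with genotype $g$ is $w^{|g|}$ if it is sexual and $Cw^{|g|}$ if it is asexual. The individuals of generation $t+1$ are produced independently as follows.
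\begin{enumerate}
\item[$\bullet$] The child picks a mother in generation $t$ with probability proportional to weight, and inherits her mode of reproduction.
\item[$\bullet$] An asexual child copies the genotype $g$ of its mother. A sexual child picks a father among all sexual individuals with probability proportional to fitness, and receives $g\otimes g'$, where $g'$ is the genotype of the father.
\item[$\bullet$] The child acquires a Poisson number, with mean $U=U_N$, of mutations at new sites.
\end{enumerate}
One of the two modes eventually disappears. We denote by $\Fix_S$ and $\Fix_A$ the events that the sexual mode and the asexual mode, respectively, take over. We measure the supply of mutations by
\[
\theta:=\min(NU,1).
\]

\begin{defi}
In the \emph{origin scenario}, generation $0$ is asexual and free of mutations. In generation $t_N$ we choose $n=n_N$ individuals uniformly, with $2\le n\le N/2$, and make them sexual. We call them the founders.

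In the \emph{maintenance scenario}, generation $0$ is sexual and free of mutations. In generation $t_N$ we choose one individual uniformly and make it asexual.
\end{defi}

A sweep lasts of order $\log N$ generations, and the competitor is introduced on this time scale.

\begin{ass}\label{ass}
For some $a\in(0,1)$ we have $0<U\le N^{-a}$. Moreover $T_0\log N\le t_N\le T\log N$, where $T_0=T_0(s,a)$ is defined in \eqref{T0} and $T$ is an arbitrary constant.
\end{ass}

\begin{theo}[Origin of sex]\label{origin}
In the origin scenario, under Assumption \ref{ass},
\[
\lim_{N\to\infty}\P(\Fix_S)=
\begin{cases}1&\text{if }\theta\log n\to\infty,\\ 0&\text{if }\theta\log n\to0.\end{cases}
\]
\end{theo}

When $NU$ is bounded away from zero, any diverging number of founders is therefore enough. By a diagonal argument, for every $\eta>0$ there is then a number of founders, \emph{independent of $N$}, which takes over with probability at least $1-\eta$ for all large $N$. A neutral type would do so with probability $n/N$. When $NU\to0$, the critical value of $\log n$ is of order $1/(NU)$.

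\begin{theo}[Maintenance of sex]\label{maintenance}
In the maintenance scenario, let Assumption \ref{ass} hold, with $s<1$ and $NU\to0$. Then
\[
\lim_{N\to\infty}\P(\Fix_A)=0\quad\text{if and only if}\quad NU\log N\to\infty .
\]
If $NU\log N\to0$, then $\P(\Fix_A)$ tends to the positive root $\pi$ of $1-\pi=e^{-C\pi}$.
\end{theo}

Hence sex withstands an arbitrarily fertile clone even when, in most generations, no beneficial mutation appears anywhere in the population.

The success of sex in both theorems is due to the finiteness of $N$. In the infinite population version of the model two parents share no mutation. The number of mutations per individual is then Poisson under both modes, with a mean which follows the same recursion $x_{t+1}=wx_t+U$. The two mean fitnesses agree at all times, and the odds of the sexual mode are divided by $C$ in every generation.

Our results are asymptotic, and for small $s$ the proofs require very large $n$ and $N$. They do not cover times $t_N\gg\log N$. We expect that $\P(\Fix_A)\to0$ in the maintenance scenario also when $NU$ is a positive constant, but we do not prove this.

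\section{Comparison with previous work}\label{comparison}

The closest rigorous result is due to Lewis-Pye and Montalb\'an \cite[Theorem 3]{LM}. They prove that sexual individuals replace asexual ones in an infinite population with additive fitness and a large bound on allele values, where recombination restores linkage equilibrium at once. That theorem involves no cost in fertility, and the advantage comes from the negative linkage disequilibrium created by additive selection. This effect is absent under multiplicative fitness, for which they study finite populations by simulation. Theorems \ref{origin} and \ref{maintenance} treat a finite population with multiplicative fitness, two parents per child and an arbitrary cost. The rigorous results of \cite{CEY,BP,Ud} on finite populations give fixation probabilities and times for two beneficial mutations, when all individuals recombine at the same rate.

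The speeds of adaptation of separate populations are estimated in \cite{NSF,WB,PK}. Recombination starts to increase the speed when $NU\log N$ is of order one \cite{PK}, which is the scale found in Theorem \ref{maintenance}. A comparison of speeds does not decide the contest, however. When $1/\log N\ll NU\ll1$, a bounded group of sexual founders is still lost, by Theorem \ref{origin}.

Keightley and Otto \cite{KO} found by simulation, for deleterious mutations, that selection for recombination increases with the population size. For obligate sex, the idea that a clone may be overtaken before it has had time to spread was developed for subdivided populations, where its spread is slow \cite{PYB}. Hartfield, Otto and Keightley \cite{HOK} measured by simulation how much subdivision is needed, and saw this amount decrease with the population size. In the regime of Theorem \ref{maintenance}, none is needed in the limit.

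Our proofs use several known ideas. We divide an invasion into three phases as in \cite{Ch}. The fact that the composition of a sweeping type is mainly decided while it is rare, when it can be compared with a branching process, underlies the hitchhiking formulas of \cite{SD,BS} and the theory of soft sweeps \cite{PH}. Finally, under free recombination the long-term contribution of an individual is roughly the square of its relative fitness. This heuristic goes back to Robertson \cite{Ro} (see also \cite{WB}), and Lemma \ref{onegen}(ii) turns it into an inequality.

\section{Dynamics of a sweep and effect of recombination}\label{tools}

We write $(\F_t)$ for the natural filtration, and ``w.h.p.'' for ``with a probability tending to one as $N\to\infty$''. The letters $c,c'$ denote positive constants which depend only on $s,C,a,T$ and may change from line to line. Integer parts are omitted. The lemmas below also hold up to a stopping time. When their hypotheses are only known to hold w.h.p., we apply them up to the first generation where the hypotheses fail.

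\subsection{Growth of a subpopulation}
The first lemma controls the first phase of a sweep when the growth rate is random. The second one describes a complete sweep.

\begin{lem}\label{growth}
Let $Y_t\ge0$, $\iota_t\ge0$ and $\lambda_t>0$ be adapted. Assume that, given $\F_t$, the variable $Y_{t+1}$ is a sum of independent $[0,1]$-valued variables and has mean at least $\lambda_tY_t+\iota_t$. Put $\Pi_t=\lambda_0\cdots\lambda_{t-1}$.
\begin{enumerate}
\item[(i)] Let $R>0$. Given $\F_0$, with probability at least $1-e^{-Y_0/(4R)}$ we have $Y_t\ge Y_0\Pi_t/4$ for all $t$ such that $\sum_{u=1}^t1/\Pi_u\le R$.
\item[(ii)] For $\lambda>1$, $\iota,y>0$ and $\ell\ge1$,
\[
\P\big(Y_\ell\le y,\text{ and }\lambda_t\ge\lambda,\ \iota_t\ge\iota\text{ for all }t<\ell\big)\le e^{(\lambda-1)(y-\iota\ell/\lambda)} .
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{sweep}
Let $\beta>1$ and $\lambda=2\beta/(1+\beta)$. Assume that, given $\F_t$, the variable $Y_{t+1}$ is binomial with $N$ trials and success probability at least $\beta Y_t/(N+(\beta-1)Y_t)$. There are constants $c_\beta,D_\beta>0$ such that, with probability at least $1-e^{-c_\beta Y_0}-o(1)$, the process reaches $N$ within $D_\beta\log N$ generations and meanwhile satisfies $Y_t\ge\min(Y_0\lambda^t/4,N/2)$.
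\end{lem}

\subsection{One generation of sexual reproduction}
For a finitely supported law $\mu$ on genotypes, let $W=\mu(w^{|g|})$ and $\tilde\mu(g)=w^{|g|}\mu(g)/W$. Let $\Phi\mu$ be the law of $g\otimes g'$, where $g$ and $g'$ are independent with law $\tilde\mu$. For a mutation $i$ we put $\tilde p_i=\tilde\mu(i\in g)$, and for $A>0$ we define
\[
\varphi_A(g):=\min\big(w^{|g|}/A,\,1\big)^2 .
\]

\begin{lem}\label{onegen}
For every such $\mu$, all $R,A>0$ and every mutation $i$,
\[
\text{\rm(i)}\ \ \Phi\mu\big(\min(w^{|g|},RW)\big)\ge\frac{RW}{R+2},\qquad
\text{\rm(ii)}\ \ \Phi\mu\big(\varphi_A\mathbf 1_{i\in g}\big)\ge\frac{w^{1-\tilde p_i}}{1+2wW/A}\;\mu\big(\varphi_A\mathbf 1_{i\in g}\big).
\]
\end{lem}

\begin{proof}
If a variable $\xi$ is symmetric about $x$, then for $q>1$ and $B>0$,
\begin{equation}\label{sym}
\E\min(q^\xi,B)\ge\min(q^x,B/2),
\end{equation}
because $\min(q^{x+y},B)+\min(q^{x-y},B)\ge\min(2q^x,B)$ for all $y$.

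(i) Given the parents, $|g\otimes g'|$ is symmetric about $(|g|+|g'|)/2$. Put $\psi=\min(w^{|g|},RW/2)$. By \eqref{sym} and Jensen's inequality, the left hand side is at least $\tilde\mu(\sqrt\psi)^2\ge1/\tilde\mu(1/\psi)$. Since $\tilde\mu(w^{-|g|})=1/W$, we have $\tilde\mu(1/\psi)\le(1+2/R)/W$.

(ii) The parents are exchangeable, so we may assume that site $i$ is copied from $g$. If $i\in g$, the number of mutations of the child is then symmetric about $(|g|+|g'|+\mathbf 1_{i\notin g'})/2$. By \eqref{sym}, the conditional mean of $\varphi_A$ for the child is at least
\[
\min\big(w^{|g|+|g'|+\mathbf 1_{i\notin g'}}/A^2,\,1/2\big)\ \ge\ \min(w^{|g|}/A,1)\cdot w^{\mathbf 1_{i\notin g'}}\chi(g'),
\]
where $\chi(g')=\min(w^{|g'|}/A,1/(2w))$. We average the two factors separately. For the first one,
\[
\tilde\mu\big(\min(w^{|g|}/A,1)\mathbf 1_{i\in g}\big)\ge(A/W)\,\mu(\varphi_A\mathbf 1_{i\in g}).
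\]
By Jensen's inequality, the mean of the second one is at least
\[
w^{1-\tilde p_i}e^{\tilde\mu(\log\chi)}\ge\frac{w^{1-\tilde p_i}}{\tilde\mu(1/\chi)}\ge\frac{w^{1-\tilde p_i}}{A/W+2w}.\qedhere
\]
\end{proof}

From now on $n_t$ is the number of sexual individuals in generation $t$, and $\mu_t$ is the empirical law of their genotypes. The quantities $W_t$, $\tilde\mu_t$ and $\tilde p_i(t)$ refer to $\mu_t$, and $V_t$ is the mean weight of the whole population. A child is sexual with probability $n_tW_t/(NV_t)$, and its genotype before mutation then has law $\Phi\mu_t$. New mutations can only increase the left hand sides in Lemma \ref{onegen}.

\begin{lem}\label{mono}
Given $\F_t$ and $n_{t+1}\ge1$, we have $W_{t+1}\ge(1-3n_{t+1}^{-1/4})W_t$ with probability at least $1-\exp(-n_{t+1}^{1/4}/6)$.
\end{lem}

\begin{proof}
Take $R=n_{t+1}^{1/4}$. The variables $\min(w^{|g|}/(RW_t),1)$ of the sexual children are independent, and have mean at least $1/(R+2)$ by Lemma \ref{onegen}(i). By Chernoff's bound their average is at least $(1-1/R)/(R+2)$, except with probability $\exp(-R^2/(2R+4))\le e^{-R/6}$.
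\end{proof}

\section{Proofs of the main results}\label{main}

\subsection{State of the population in each scenario}
We first collect the results of Sections \ref{asex} to \ref{sex}. Assumption \ref{ass} is in force throughout.

\medskip\noindent\textbf{Origin scenario.} Each asexual individual carries a bounded number of mutations, whereas the population holds many of them at frequencies $e^{-O(1/\theta)}$.

\begin{pro}\label{top}
There is a constant $K_0$ such that, w.h.p., no asexual individual of the first $(T+D_4+1)\log N$ generations carries more than $K_0$ mutations.
\end{pro}

\begin{pro}\label{diverse}
Assume that $\theta\log N\to\infty$, and let $B_N\to\infty$. For every $K$, w.h.p.\ at least $K$ mutations have frequency at least $e^{-B_N/\theta}$ in generation $t_N$.
\end{pro}

This scale of frequencies cannot be improved.

\begin{pro}\label{pure}
Assume that $\ell=\ell_N\to\infty$, $\theta\ell\to0$ and $\ell=o(\log N)$. Then w.h.p.\ one genotype has frequency at least $1-w^{-\ell/8}$ in generation $t_N$.
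\end{pro}

Founders which hold enough mutations assemble them before the cost has taken effect.

\begin{pro}\label{race}
There is a constant $K$ with the following property. Let $\eps=\eps_N\to0$ with $\log(1/\eps)=o(\log n)$. Then the probability that $K$ mutations are each carried by at least $\eps n$ founders, and that $\Fix_S$ fails, tends to zero.
\end{pro}

\noindent\textbf{Maintenance scenario.} In the next two propositions $s<1$, $NU\to0$ and $NU\log N\to\infty$. We put $M=\log_wN$ and fix $\delta\in(0,1/22)$. Copies of a mutation are counted among sexual individuals. The first statement says that a mutation which has left its first phase advances as if it were alone.

\begin{pro}\label{linear}
W.h.p.\ the following holds for all mutations and all $t\le t_N+M$, as long as at least half of the population has remained sexual.
\begin{enumerate}
\item[(i)] A mutation of age at most $(1-2\delta)M$ has at most $N^{1-\delta}$ copies in generation $t$.
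\item[(ii)] If a mutation has at least $N^\alpha$ copies in generation $v$, with $\alpha\ge\delta$, and if $t\ge v+(1-\alpha+2\delta)M$, then at most $N^{1-\delta}$ sexual individuals lack it in generation $t$.
\end{enumerate}
\end{pro}

\begin{pro}\label{establish}
Let $J=[t_N-(1-2\delta)M,\ t_N-(1-3\delta)M]$. For every $K$, w.h.p.\ at least $K$ mutations appear during $J$ and reach $N^\delta$ copies within $7\delta M$ generations.
\end{pro}

\subsection{Proof of Theorem \ref{origin}}
Suppose that $\theta\log n\to\infty$. Put $B_N=\sqrt{\theta\log n}$ and $\eps=e^{-B_N/\theta}/2$, so that $\eps\to0$ and $\log(1/\eps)=o(\log n)$. Take $K$ from Proposition \ref{race}. By Proposition \ref{diverse}, w.h.p.\ $K$ mutations have frequency at least $2\eps$ at time $t_N$. As $\eps n\to\infty$, Chebyshev's inequality shows that each of them is w.h.p.\ carried by at least $\eps n$ founders. Proposition \ref{race} gives $\P(\Fix_S)\to1$.

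Suppose now that $\theta\log n\to0$, so that $\theta=NU\to0$. By passing to subsequences, it is enough to treat two cases.

If $\theta\log N\to0$, then w.h.p.\ no mutation occurs in the first $(T+D_C)\log N$ generations. The asexual mode takes over by Lemma \ref{sweep} with $\beta=C$.

If $\theta\log N$ is bounded below, choose $\ell',\ell$ with $\log n\ll\ell'\ll\ell\ll1/\theta$. These three lower scales are $o(\log N)$. By Proposition \ref{pure}, w.h.p.\ all founders have the commonest genotype $g$. Moreover, w.h.p.\ no mutation occurs in the following $\ell'$ generations. At time $t_N$, at most $Nw^{-\ell/8}+n$ individuals are not asexuals of genotype $g$, and each individual has at most $Cw^{K_0}$ children on average. By Markov's inequality their number remains $o(N)$ for $\ell'$ generations. During this time $V_t\ge(C-o(1))w^{|g|}$, so a sexual mother has at most $C^{-1/2}$ children on average. Since $nC^{-\ell'/2}\to0$, the sexual mode dies out w.h.p. \qed

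\subsection{Proof of Theorem \ref{maintenance}}
Suppose that $NU\log N$ is bounded along a subsequence. Then, with a probability bounded below, no mutation occurs in the first $(T+D_C)\log N$ generations. Given this event, Lemma \ref{sweep} shows that the clone takes over with a probability bounded below. If $NU\log N\to0$ the event occurs w.h.p. The size of the clone during any fixed number of generations then converges to a Galton--Watson process with Poisson($C$) offspring. This process tends to infinity with probability $\pi$ and dies out otherwise, so Lemma \ref{sweep} gives $\P(\Fix_A)\to\pi$.

Suppose now that $NU\log N\to\infty$, and fix $\eta\in(0,1)$. Choose $\delta\in(0,1/22)$ and $K$ such that
\[
(4C/\eta)^{11\delta M}\le N^{1/4}\quad\text{and}\quad 4Cw^{-K}\le1/w .
\]
Let $g$ be the genotype of the converted individual, and $W$ the mean fitness just before the conversion. By Markov's inequality, $w^{|g|}\le W/\eta$ with probability at least $1-\eta$. We work on this event. W.h.p.\ only $o(\log N)$ mutations have appeared, so w.h.p.\ each mutation of $g$ has at least $N^{1-\delta/2}$ copies.

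We stop at time $t_N+M$, or earlier if the clone exceeds $\sqrt N$ individuals or receives a mutation. The probability of a mutation in the clone before it exceeds this size is $O(U\sqrt N\log N)=o(1)$. Before we stop, Lemma \ref{mono} gives w.h.p.\ $V_t\ge W_t/2\ge W/4$. A member of the clone thus has at most $4C/\eta$ children on average, and w.h.p.\ the clone stays below $N^{1/3}$ until $t':=t_N+11\delta M$.

Consider $K$ mutations provided by Proposition \ref{establish}. By Proposition \ref{linear}(i) they do not belong to $g$. They reach $N^\delta$ copies by time $t_N-(1-10\delta)M$. We apply Proposition \ref{linear}(ii) to them with $\alpha=\delta$, and to the mutations of $g$ with $\alpha=1-\delta$. From time $t'$ on, all but $o(N)$ sexual individuals carry all these mutations, so that $V_t\ge w^{|g|+K}/4$. A member of the clone then has at most $1/w$ children on average. Hence w.h.p.\ the clone never reaches $\sqrt N$, and it is extinct at time $t'+M/2$, since $N^{1/3}w^{-M/2}\to0$. We obtain $\limsup\P(\Fix_A)\le\eta$, and $\eta$ is arbitrary. \qed

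\section{Sweeps in the asexual population}\label{asex}

\subsection{Number of mutations per individual}

\begin{proof}[Proof of Proposition \ref{top}]
Let $G_t(z)$ be the average of $z^{|g|}$ over the asexual individuals of generation $t$, and $0$ if there are none. Fitnesses are at least one, so
\[
\E[G_{t+1}(z)\mid\F_t]\le e^{Uz}G_t(wz).
\]
Suppose that at time $u$ no asexual individual has more than $q$ mutations. For $z=N^{a/2}$ and $w^r\le N^{a/2}$, iteration gives
\[
\E[G_{u+r}(z)\mid\F_u]\le e^{Uzw^r/s}(w^rz)^q\le e^{1/s}N^{aq}.
\]
One individual with at least $2q+4/a$ mutations would force $G_{u+r}(z)\ge N^{aq+1}$. Hence w.h.p.\ none appears during $(a/2)\log_wN$ generations. A bounded number of such periods covers the time interval. We start one of them at $t_N$, just after the founders have been removed from the asexual population.
\end{proof}

In the rest of this section we let the whole population remain asexual after $t_N$. The above proof applies to this process too, and we stop it if some individual has more than $K_0$ mutations. The individuals with $j$ mutations form \emph{class} $j$.

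\begin{lem}\label{bottom}
If $\theta\log N\to\infty$, then for every $k$, w.h.p.\ all classes below $k$ are empty from generation $k(1+D_w)\log N$ on.
\end{lem}

\begin{proof}
We use induction on $k$. Suppose that the classes below $k-1$ are empty, and let $Y_t$ count the individuals with at least $k$ mutations. This process satisfies the hypothesis of Lemma \ref{sweep} with $\beta=w$. While $Y_t\le N/2$, the conditional mean of $Y_{t+1}$ is at least $2wY_t/(1+w)+c\theta$. By Lemma \ref{growth}(ii), $Y$ exceeds any fixed number w.h.p.\ within $\log N$ generations. Lemma \ref{sweep} completes the step.
\end{proof}

We can now define the constant of Assumption \ref{ass}:
\begin{equation}\label{T0}
k_1:=\lfloor1/a\rfloor+1,\qquad T_0:=\max\big(k_1(1+D_w),\,1/\log w\big).
\end{equation}

\subsection{First phase of a class}
Fix $1\le k\le K_0$ such that $NU^k\le\theta$. This inequality holds for all $k\ge k_1$, and for all $k\ge1$ if $NU\le1$. Let $X_j(t)$ be the size of class $j$ and $\bar W_t\in[1,w^{K_0}]$ the mean fitness. We put
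\[
H_t=\sum_{j\ge k}X_j(t),\qquad Z_t=\sum_{j<k}X_j(t)U^{k-j},\qquad\lambda_t=w^k/\bar W_t,\qquad\Pi_{u,t}=\lambda_u\cdots\lambda_{t-1}.
\]
Up to constants, $Z_t$ is the flow of mutants into class $k$. Indeed, given $\F_t$, the mean number of children in class $k$ which carry a new mutation is at least $c'Z_t$, and
\begin{equation}\label{flow}
\E[Z_{t+1}\mid\F_t]\le cZ_t,\qquad\E[H_{t+1}\mid\F_t]\le c(H_t+Z_t).
\end{equation}
Given $\F_t$, the variable $Z_{t+1}$ is a sum of independent terms in $[0,U]$, and $\theta/U\ge N^a$. It is therefore concentrated on the scale $\theta$.

\begin{lem}\label{birth}
Let $\eta\in(0,1/2)$, and let $\sigma$ be the first time when $Z_t\ge\eta\theta$ or $H_t>0$. Then $\P(\sigma\le t_N,\,H_\sigma>0)\le c\eta+o(1)$, and w.h.p.\ $Z_{\sigma\wedge t_N}\le c\theta$.
\end{lem}

\begin{proof}
We have $H_0=0$ and $Z_0\le\theta$, so we may assume that $\sigma>0$. Let $t<\sigma$. Let $\tilde Z_t$ be the sum $Z_t$ with $X_j(t)$ replaced by $X_j(t)w^j/\bar W_t$, and let $Z_t^-$ and $\tilde Z_t^-$ be the parts of these sums with $j\le k-2$. Counting the children with no or one new mutation, we get
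\[
\E[Z_{t+1}\mid\F_t]\ge e^{-U}(\tilde Z_t+\tilde Z_t^-).
\]
Both $w^j$ and $U^{k-j}$ increase with $j$, so $\tilde Z_t\ge Z_t$. We also have $\tilde Z_t^-\ge w^{-K_0}Z_t^-$. Finally, class $k-1$ has frequency at most $\eta$ and the higher classes are empty, so $\tilde Z_t\ge\frac{2w}{1+w}(Z_t-Z_t^-)$. We use the last bound when $Z_t^-/Z_t$ is small and the first two otherwise. This yields $\E[Z_{t+1}\mid\F_t]\ge(1+c')Z_t$. By \eqref{flow} and optional stopping,
\[
\P(\sigma\le t_N,\,H_\sigma>0)\le c\,\E\sum_{t<\sigma\wedge t_N}Z_t\le\frac c{c'}\,\E Z_{\sigma\wedge t_N}.
\]
By \eqref{flow} and Chernoff's bound, $Z_{\sigma\wedge t_N}\le c\eta\theta$ except with probability $t_N\exp(-c'\eta N^a)$. Since $Z_t\le N$, both claims follow.
\end{proof}

The next lemma shows that the composition of class $k$ is decided while this class is small.

\begin{lem}\label{frozen}
Let $v\le t_N$ be a stopping time. On the event $\{H_v+Z_v\le N^{1/4}\}$ the following holds, for a constant $\kappa\in(0,1)$.
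\begin{enumerate}
\item[(i)] Let $X^*_t$ count the members of class $k$ whose ancestor at time $v$ is in a lower class. Then $\P(\sup_tX^*_t/\Pi_{v,t}>y\mid\F_v)\le e^{1/s}Z_v/y$ for all $y>0$.
\item[(ii)] W.h.p., $H_t\le\sqrt N$ and $e^{-U}\lambda_t\ge\sqrt w$ for $v\le t\le v+\kappa\log N$.
\item[(iii)] Let $Y_t$ count the individuals whose genotype lies in a given $\F_v$-measurable set of genotypes of class $k$ present at time $v$. Then for $y\ge1$,
\[
\P\big(Y_v\ge y,\ X_k(t_N)\ge N^{9/10},\ Y_{t_N}<Y_v\Pi_{v,t_N}/8\big)\le e^{-c'y}+o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $z_t=w^{v-t}/U$. Let $Q_t$ be the sum of $z_t^{|g|-k}/\Pi_{v,t}$ over the individuals with $|g|\le k$ whose ancestor at time $v$ is in a class below $k$. Then $Q_v=Z_v$ and $X_t^*/\Pi_{v,t}\le Q_t$. A member of class $j$ has $w^{j-k}\lambda_t$ children on average, so $\E[Q_{t+1}\mid\F_t]\le e^{Uz_{t+1}}Q_t$. As $\sum_{t\ge v}Uz_{t+1}=1/s$, the claim follows from the maximal inequality for supermartingales.

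(ii) For small $\kappa$, the bound on $H_t$ follows from \eqref{flow} and Markov's inequality. It implies $\bar W_t\le w^{k-1}+w^{K_0}N^{-1/2}$, which gives the bound on $\lambda_t$.

(iii) By (i) and Markov's inequality, w.h.p.\ $X_k(t_N)\le N^{1/3}\Pi_{v,t_N}$. Put $v'=v+\kappa\log N$. On the event considered we thus have, w.h.p., $\Pi_{v,t_N}\ge\sqrt N$, and by (ii) also $t_N>v'$ and $\Pi_{v,v'}\ge N^{c'}$.

Selection does not decrease the mean fitness. By Hoeffding's inequality, w.h.p.\ $\bar W_{t+1}\ge\bar W_t-N^{-1/3}$ for all $t<t_N$, and hence $\lambda_u\le(1+N^{-1/4})\lambda_t$ whenever $t<u\le t_N$. Let $v'\le t\le t_N$. If $\lambda_u<1$ for all $u\in[t,t_N)$, then $\Pi_{v,t}\ge\Pi_{v,t_N}$. Otherwise all factors before time $t$ are at least $1/(1+N^{-1/4})$, and $\Pi_{v,t}\ge\Pi_{v,v'}/2$. Together with (ii), this shows that $\sum_{v<t\le t_N}1/\Pi_{v,t}\le c$.

Given $\F_t$, the variable $Y_{t+1}$ is binomial with mean $e^{-U}\lambda_tY_t$. Since $Ut_N\to0$, Lemma \ref{growth}(i) ends the proof.
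\end{proof}

\subsection{Proof of Proposition \ref{diverse}}
By Lemma \ref{bottom}, w.h.p.\ some class $k\in[k_1,K_0]$ satisfies
\begin{equation}\label{large}
X_k(t_N)\ge N/(K_0+1).
\end{equation}
We fix $k$ and work on the event \eqref{large}, on which $\sigma\le t_N$. By Lemmas \ref{birth} and \ref{frozen}(i), outside an event of probability $c\eta+o(1)$,
\begin{equation}\label{start}
H_\sigma=0,\qquad\eta\theta\le Z_\sigma\le c\theta,\qquad X_k(t)\le\Pi_{\sigma,t}/\eta\quad\text{for all }t\ge\sigma .
\end{equation}

The flow into class $k$ persists during the next $\kappa\log N$ generations. Indeed, while $H_t\le\sqrt N$, the mean fitness exceeds that of the classes below $k$ by at most $cN^{-1/2}$. The comparison of $\tilde Z_t$ with $Z_t$ made in Lemma \ref{birth} then gives $\E[Z_{t+1}\mid\F_t]\ge(1-N^{-a/3})Z_t$. By Chernoff's bound, w.h.p.\ $Z_{t+1}\ge(1-2N^{-a/3})Z_t$ at each of these steps. Hence $Z_t\ge\eta\theta/2$ throughout.

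Let $\ell=\lceil B/\theta\rceil=o(\log N)$, where $B$ is a constant, and put $v_r=\sigma+r\ell$. For $1\le r\le K$, let $Y_t^r$ count the members of class $k$ whose genotype first appeared during $(v_{r-1},v_r]$. Given $y\ge1$, Lemma \ref{growth}(ii) with $\lambda=\sqrt w$ and $\iota=c'\eta\theta$ shows that $Y^r_{v_r}\ge y$, except with probability $e^{cy-c'\eta B}+o(1)$.

W.h.p.\ we have $H_{v_r}+Z_{v_r}\le N^{1/4}$ by \eqref{flow}, and $v_r\le t_N$ by \eqref{large} and Lemma \ref{frozen}(ii). Lemma \ref{frozen}(iii) then gives $Y^r_{t_N}\ge\Pi_{v_r,t_N}/8$, except with probability $e^{-c'y}+o(1)$. Put $\Xi=w^{K_0K\ell}$, so that $\Pi_{\sigma,v_r}\le\Xi$. By \eqref{large} and \eqref{start},
\[
Y^r_{t_N}\ge\frac{\eta N}{8(K_0+1)\Xi},
\]
and these individuals have at most $X_k(v_r)\le\Xi/\eta$ distinct genotypes. One of these genotypes therefore has frequency at least $\eta^2/(8(K_0+1)\Xi^2)\ge e^{-B'/\theta}$, where $B'$ does not depend on $N$. It contains a mutation which appeared during $(v_{r-1},v_r]$, so different values of $r$ give different mutations.

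We make the total probability of failure arbitrarily small by choosing $\eta$, then $y$, then $B$. Since $B_N\ge B'$ for large $N$, the proof is complete. \qed

\subsection{Proof of Proposition \ref{pure}}
Here $\theta=NU\to0$. Fix $1\le k\le K_0$. We show that w.h.p., if
\begin{equation}\label{visible}
X_k(t_N)\ge Nw^{-\ell},
\end{equation}
then all but $16w^{-\ell/5}N$ members of the classes up to $k$ share one genotype. The proposition follows by taking the largest $k$ which satisfies \eqref{visible}: the higher classes contain at most $K_0Nw^{-\ell}$ individuals, and class $0$ has only one genotype.

We first bound the growth of class $k$. By Lemma \ref{birth}, except with probability $c\eta+o(1)$, we have $H_\sigma=0$ and $X_{k-1}(\sigma)\ge\eta N/2$. Let $f_t$ be the frequency of the individuals with at least $k-1$ mutations. Then $\E[f_{t+1}\mid\F_t]\ge wf_t/(1+sf_t)$. By Hoeffding's inequality, w.h.p.\ for $\sigma\le t<t_N$,
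\[
f_t\ge\eta/3\quad\text{and}\quad1/f_{t+1}-1\le(1/f_t-1)/w+N^{-1/4}.
\]
As $\lambda_t\le w/f_t$, it follows that
\begin{equation}\label{speed}
\Pi_{v,t_N}\le e^{c/\eta}\,w^{t_N-v}\quad\text{for }\sigma\le v\le t_N .
\end{equation}

We next identify the genotype. Call \emph{attempt} a time $u>\sigma$ with $H_{u-1}=0<H_u$. Given $H_{u-1}=0$, an attempt has probability at least $c'\eta\theta$, whereas two mutations in generation $u$ have probability at most $\theta^2$. Thus w.h.p.\ an attempt consists of one individual of class $k$. Since $\theta\ell\to0$, w.h.p.\ no further mutation occurs up to time $v=u+\ell$.

During this period the growth factor of the new family lies w.h.p.\ in $[\sqrt w,w^{K_0}]$. While its size is below a fixed $y$, it dies out in one step with a probability bounded below. Hence w.h.p.\ it dies out or reaches $y$ within $\ell/2$ generations. We apply Lemma \ref{growth}(i) and Markov's inequality, and let $y\to\infty$. We find that w.h.p.\ either $H_v=0$, or
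\[
w^{\ell/5}\le H_v\le w^{(K_0+1)\ell},
\]
in which case we call the attempt successful. By Lemma \ref{growth}(i), success has probability at least $c'$. The number of attempts before the first success is therefore tight. On the event \eqref{visible} there is w.h.p.\ a successful attempt with $v\le t_N$, and we consider the first one.

Let $Y_t$ count the individuals with its genotype, and put $\Pi=\Pi_{v,t_N}$. We have $Z_v\le\theta\to0$. Markov's inequality and Lemma \ref{frozen} show that, w.h.p.\ on \eqref{visible},
\[
\frac{w^{\ell/5}}8\,\Pi\le Y_{t_N}\le\ell w^{(K_0+1)\ell}\,\Pi,\qquad X^*_{t_N}\le\Pi,\qquad\sum_{j<k}X_j(t_N)\le\ell Nw^{v-t_N}\Pi .
\]
The upper bounds on $Y_{t_N}$ and $X^*_{t_N}$, together with \eqref{visible} and \eqref{speed}, give $t_N-u\ge\log_wN-(K_0+3)\ell$. But w.h.p.\ no mutation at all appears within $(K_0+3)\ell$ generations of the deterministic time $t_N-\log_wN$. Therefore $t_N-v\ge\log_wN+\ell$, and the classes below $k$ contain at most $\Pi$ individuals. At most $2\Pi\le16w^{-\ell/5}N$ members of the classes up to $k$ thus have another genotype. We conclude by letting $\eta\to0$. \qed

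\section{Invasion by the sexual founders}\label{invasion}

This section contains the proof of Proposition \ref{race}. We count time from $t_N$. Let $\omega=Cw^{K_0}$, which by Proposition \ref{top} bounds the weights of the asexual individuals. Choose $K$ such that $w^K\ge40\omega$, and $A\ge1$ such that $1+16w\omega/A\le w^{1/(4K)}$. Let $G$ be a set of $K$ mutations, each carried by at least $\eps n$ founders. We put
\[
\tau=\inf\{t:W_t\ge8\omega\},\qquad r=\lfloor4K\log_w(4A^2/\eps^2)\rfloor+1=o(\log n).
\]

\subsection{Assembly of the mutations}
We show that w.h.p.\ $\tau\le r$ and $n_\tau\ge\sqrt n$. Let $\Lambda_t=\prod_{u<t}W_u/V_u$. Then $n_t/\Lambda_t$ is a martingale, so w.h.p.\ $n_t\le n\Lambda_t/\eps$ for all $t$.

For $i\in G$, let $Y_t^i$ be the sum of $\varphi_A(g)$ over the sexual carriers of $i$. We have $Y^i_t\le n_t$ and $Y^i_0\ge\eps n/A^2=n^{1-o(1)}$. By Lemma \ref{onegen}(ii), before time $\tau$ this process satisfies the hypothesis of Lemma \ref{growth} with
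\[
\lambda_t=\frac{W_t}{V_t}\,w^{1-\tilde p_i(t)-1/(4K)} .
\]
Since $W_t\ge1$ and $V_t\le\max(W_t,\omega)$, we have $\lambda_t\ge1/(w\omega)$. We can thus apply Lemma \ref{growth}(i) with $R=r(w\omega)^r=n^{o(1)}$. W.h.p., for all $i\in G$ and $t\le r\wedge\tau$,
\[
n_t\ge Y_t^i\ge\frac{\eps n}{4A^2}\,\Lambda_t\,w^{\sum_{u<t}(1-\tilde p_i(u)-1/(4K))}\ge\sqrt n .
\]
Suppose that $\tau\ge r$. We compare the two bounds on $n_r$ and sum over $i\in G$, to obtain
\[
\sum_{u<r}\Big(\sum_{i\in G}(1-\tilde p_i(u))-\frac14\Big)\le K\log_w(4A^2/\eps^2)<\frac r4 .
\]
Hence $\tilde\mu_u(g\supset G)\ge1/2$ for some $u<r$. Each sexual child of the next generation carries all of $G$ with probability at least $1/4$, and there are at least $\sqrt n$ such children. Except with probability $re^{-c'\sqrt n}$, a fifth of them carry $G$. Then $W_{u+1}\ge w^K/5\ge8\omega$, so that $\tau\le r$.

\subsection{Fixation}
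As long as $W_t\ge4\omega$, a child is sexual with probability at least $4n_t/(N+3n_t)$. We apply Lemma \ref{sweep} with $\beta=4$, from time $\tau$ until $W_t$ falls below $4\omega$. During this period, w.h.p.,
\[
n_{\tau+t}\ge y_t:=\min\big(\sqrt n\,(8/5)^t/4,\ N/2\big).
\]
The sums of $y_t^{-1/4}$ and of $\exp(-y_t^{1/4}/6)$ over $t\le D_4\log N$ both tend to zero. By Lemma \ref{mono}, w.h.p.\ the mean fitness of the sexual individuals remains above $(1-o(1))8\omega$. Lemma \ref{sweep} therefore applies until the whole population is sexual. This happens within $r+D_4\log N$ generations, a period covered by Proposition \ref{top}. \qed

\section{Sweeps in the sexual population}\label{sex}

We now prove Propositions \ref{linear} and \ref{establish}. Here $w<2$, $\theta=NU\to0$ and $\theta\log N\to\infty$. Put $L=\lceil2\theta(t_N+M)\rceil=o(\log N)$. W.h.p.\ fewer than $L$ mutations appear up to time $t_N+M$. We may therefore suppress all mutations after the $L$th one, and label the others $1,\dots,L$ in their order of appearance. There are then at most $2^L=N^{o(1)}$ genotypes, and all weights lie between $1$ and $Cw^L=N^{o(1)}$.

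\subsection{Proof of Proposition \ref{linear}}
Fix a mutation $i$. For a genotype $g$ not containing $i$, let $\nu_t^0(g)$ and $\nu^1_t(g)$ be the numbers of sexual individuals with genotypes $g$ and $g\cup\{i\}$. Let $n_t^0$ and $n_t^1$ be the total masses. Define the kernel
\[
P_tf(g)=\frac{w^{|g|}}{V_t}\,\E f\big(g\otimes(g'\setminus\{i\})\big),
\]
where the expectation is over $g'$, with law $\tilde\mu_t$, and over the recombination. We may again assume that site $i$ is copied from the mother. For $e\in\{0,1\}$, before new mutations are added, $\nu^e_{t+1}(g)$ is then binomial with mean $w^e\nu_t^eP_t(g)$. Mutations and the conversion change it by at most $L+1$. By Bernstein's inequality, w.h.p.\ for all $i,e,g$ and $t<t_N+M$,
\begin{equation}\label{conc}
\big|\nu^e_{t+1}(g)-w^e\nu^e_tP_t(g)\big|\le\frac{w^e\nu^e_tP_t(g)}{\log^2N}+\log^6N .
\end{equation}
The rest of the proof is deterministic on this event. Summing \eqref{conc} over $g$ gives
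\begin{equation}\label{step}
N^{-o(1)}(n_t^e+1)\le n_{t+1}^e+1\le N^{o(1)}(n_t^e+1).
\end{equation}

Recombination limits the influence of the genetic background. Let $\rho=w/(2-w)$, and call a positive function $f$ \emph{regular} if $f(g)\le f(g\cup\{j\})\le\rho f(g)$ for all $g$ and $j\notin g$. If $f$ is regular, so is $P_tf$. To see this, consider a child of $g$ and $g'$. Let $E_0$, $E_1$ and $E'$ be the means of $f$ for this child when $j$ is declared absent, declared present, or copied from $g'$. Then $E_0\le E'$ and $E_0\le E_1\le\rho E_0$, so that
\[
1\le\frac{P_tf(g\cup\{j\})}{P_tf(g)}=w\,\frac{E'+E_1}{E'+E_0}\le w\,\frac{1+\rho}2=\rho .
\]

A regular function satisfies $\max f\le\rho^L\min f=N^{o(1)}\min f$. Call generation $t$ \emph{interior} if $\min(n_t^0,n_t^1)\ge N^{\delta/2}$. If $t+1$ is interior and $f$ is regular, then \eqref{conc} gives
\[
\nu^e_{t+1}(f)=\big(1+O(\log^{-2}N)\big)\,w^e\nu_t^e(P_tf).
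\]
Suppose that $v,\dots,t$ are all interior. Iteration yields $n_t^e=(1+o(1))w^{e(t-v)}\nu_v^e(h)$, where $h=P_v\cdots P_{t-1}1$ is regular and does not depend on $e$. Hence, uniformly,
\begin{equation}\label{odds}
\frac{n_t^1}{n_t^0}=N^{o(1)}\,w^{t-v}\,\frac{n_v^1}{n_v^0}.
\end{equation}

(i) Let $t$ be the first time when $n^1_t>N^{1-\delta}$, and let $v-1$ be the last earlier time when $n^1<N^{\delta/2}$. By \eqref{step}, $n_v^1\le N^{\delta/2+o(1)}$ and $n^0\ge N/3$ up to time $t$. Then \eqref{odds} gives $t-v\ge(1-3\delta/2-o(1))M$, so the age of the mutation exceeds $(1-2\delta)M$.

(ii) By \eqref{odds} and \eqref{step}, after time $v$ the count $n^1$ cannot fall below $N^{\delta/2}$ before $n^0$ does. If $v,\dots,t$ are all interior, then \eqref{odds} gives $n_t^0\le N^{1-2\delta+o(1)}$. Otherwise $n^0<N^{\delta/2}$ at some time in $[v,t]$. If this holds at time $t$ we are done. If not, $n^0\le N^{\delta/2+o(1)}$ just after the last such time. The same argument, started there, gives $n^0_t\le N^{\delta/2+o(1)}$. \qed

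\subsection{Proof of Proposition \ref{establish}}
Only generations before $t_N$ are involved, so the whole population is sexual. A rare mutation is endangered by the sweeps of the others. We measure these by
\[
b_t:=\max_{u\le t}\log_wW_u,
\]
which is non-decreasing and lies in $[0,L]$. Note that $\theta|J|\to\infty$ and $L=O(\theta|J|)$.

Choose $A\ge1$ such that $1+2w/A\le w^{1/6}$, and write $\phi_t$ for $\varphi_{Aw^{b_t}}$. Then $\phi_t\ge w^{-2(b_t-b_{t-1})}\phi_{t-1}$. For a mutation $i$, let $Y_t$ be the sum of $\phi_{t-1}(g)$ over its carriers in generation $t$. Until $i$ reaches $N^\delta$ copies we have $\tilde p_i(t)\le w^LN^{\delta-1}\le1/2$. By Lemma \ref{onegen}(ii), up to this time $Y$ satisfies the hypothesis of Lemma \ref{growth} with
\begin{equation}\label{rate}
\lambda_t=w^{1/3-2(b_t-b_{t-1})}.
\end{equation}
Fix a large integer $\ell$. The constants below do not depend on $\ell$.

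\medskip\noindent\textbf{Most generations are quiet.} By Hoeffding's inequality applied to each genotype, $\|\mu_{t+1}-\Phi\mu_t\|_1\le N^{-2/5}$ except with conditional probability $N^{-2}$. The map $\Phi$ is $4w^L$-Lipschitz for this norm. Hence, given $\F_{u-1}$ and except with probability $1/N$, each $W_{u-1+j}$ with $1\le j\le\ell$ is within $N^{-1/3}$ of the mean fitness of $\Phi^j\mu_{u-1}$.

Call $u$ \emph{quiet} if the following three conditions hold:
\begin{enumerate}
\item[$\bullet$] fewer than $L$ mutations have appeared before generation $u$;
\item[$\bullet$] $W_{u-1}\ge w^{b_{u-1}}/2$;
\item[$\bullet$] the mean fitness of $\Phi^j\mu_{u-1}$ is at most $w^{b_{u-1}+1/2}$ for $1\le j\le\ell$.
\end{enumerate}
This event belongs to $\F_{u-1}$. W.h.p.\ the first two conditions hold for all $u\in J$, the second one by Lemma \ref{mono}. W.h.p., whenever the third one fails, $b_{u+\ell-1}-b_{u-1}\ge1/4$. These increments sum to at most $\ell L$. So w.h.p.\ all but $4\ell L=o(|J|)$ generations of $J$ are quiet.

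\medskip\noindent\textbf{Many mutations start well.} Let $\xi_u$ be the indicator of the following event: exactly one mutation appears in generation $u$, and it either reaches $N^\delta$ copies by time $u+\ell$ or satisfies
\[
Y_{u+\ell}\ge c_0w^{\ell/3},\qquad c_0:=(16Aw)^{-2}.
\]
Let $u$ be quiet. Exactly one mutation appears with probability $\theta e^{-\theta}$. By Lemma \ref{onegen}(i) with $R=2$, its carrier has fitness at least $W_{u-1}/4$ with probability at least $1/8$, and then $Y_u\ge(8A)^{-2}$. Moreover $b_{u+\ell-1}\le b_{u-1}+1$, except with probability $1/N=o(\theta)$. Lemma \ref{growth}(i), with \eqref{rate} and $R=w^2/(w^{1/3}-1)$, thus gives a constant $c_1>0$ such that
\[
\E[\xi_u\mid\F_{u-1}]\ge c_1\theta\quad\text{when $u$ is quiet}.
\]
The variables $\xi_u-\E[\xi_u\mid\F_{u-1}]$ have variance at most $\theta$, and they are orthogonal when their indices differ by more than $\ell$. By Chebyshev's inequality, w.h.p.
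\begin{equation}\label{count}
\sum_{u\in J}\xi_u\ge c_1\theta|J|/2 .
\end{equation}

\medskip\noindent\textbf{Few of them are lost afterwards.} Call a time $v$ \emph{safe} if
\[
b_{t-1}-b_{v-1}\le(\ell+t-v)/12\quad\text{for all }v<t\le t_N .
\]
If $v=u+\ell$ is safe, then \eqref{rate} gives $\lambda_v\cdots\lambda_{t-1}\ge w^{(t-v-\ell)/6}$. For a mutation with $\xi_u=1$ which has not yet reached $N^\delta$ copies, we apply Lemma \ref{growth}(i) from time $v$, with $R=w^{\ell/6}/(w^{1/6}-1)$. Its exceptional event has conditional probability at most $\gamma_\ell:=\exp(-c'w^{\ell/6})$. Outside this event, if $v$ is safe, $Y_t\ge c_0w^{(t-v)/6}/4$ until the mutation has $N^\delta$ copies. As $Y_t$ is at most the number of copies, this happens before age $7\delta M$.

The mean number of exceptional mutations is at most $\gamma_\ell\theta|J|$. Their number is therefore at most $c_1\theta|J|/8$, except with probability $8\gamma_\ell/c_1$.

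It remains to count the mutations for which $u+\ell$ is not safe. Take the first unsafe time $v$ and a time $t$ violating the inequality, record the interval $[v,t)$, and repeat from time $t$. This covers the unsafe times by disjoint intervals. The corresponding increments of $b$ sum to at most $L$. So there are at most $12L/\ell$ intervals, and their total length is at most $12L$.

On average, at most $\theta^{3/2}|J|$ mutations of $J$ are followed by another mutation within $\theta^{-1/2}$ generations. An interval of length $d$ contains at most $1+d\sqrt\theta$ of the remaining mutation times. Hence w.h.p.\ the number of $u\in J$ with $\xi_u=1$ and $u+\ell$ unsafe is at most
\[
12L/\ell+12L\sqrt\theta+\theta^{5/4}|J| .
\]
For large $\ell$ and $N$ this is at most $c_1\theta|J|/8$.

In view of \eqref{count}, with probability at least $1-8\gamma_\ell/c_1-o(1)$, at least $c_1\theta|J|/4$ mutations have the required property. This number tends to infinity, and $\gamma_\ell\to0$ as $\ell\to\infty$. \qed

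\appendix
\section{Technical results}

\begin{proof}[Proof of Lemma \ref{growth}]
For $x\in[0,1]$ and $\gamma>0$ we have $e^{-\gamma x}\le1-\gamma x/(1+\gamma)$. Therefore
\begin{equation}\label{laplace}
\E\big[e^{-\gamma Y_{t+1}}\mid\F_t\big]\le\exp\Big(-\frac\gamma{1+\gamma}(\lambda_tY_t+\iota_t)\Big)
\end{equation}
for every $\F_t$-measurable $\gamma>0$.

(i) As long as $\sum_{u=1}^t1/\Pi_u\le R$, define $\gamma_t$ by
\[
1/\gamma_t=\Pi_t\Big(2R-\sum_{u=1}^t1/\Pi_u\Big).
\]
This sequence is predictable, and $\gamma_{t+1}/(1+\gamma_{t+1})=\gamma_t/\lambda_t$. By \eqref{laplace}, $e^{-\gamma_tY_t}$ is a supermartingale, with initial value $e^{-Y_0/(2R)}$. Since $\gamma_t\le1/(R\Pi_t)$, it exceeds $e^{-Y_0/(4R)}$ whenever $Y_t<Y_0\Pi_t/4$. The maximal inequality gives the result.

(ii) Take $\gamma=\lambda-1$. When $\lambda_t\ge\lambda$ and $\iota_t\ge\iota$, the right hand side of \eqref{laplace} is at most $e^{-\gamma Y_t-\gamma\iota/\lambda}$. We iterate $\ell$ times and apply Markov's inequality.
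\end{proof}

\begin{proof}[Proof of Lemma \ref{sweep}]
While $Y_t\le N/2$, the conditional mean of $Y_{t+1}$ is at least $\lambda Y_t$. By Lemma \ref{growth}(i) with $R=1/(\lambda-1)$, with probability at least $1-e^{-(\lambda-1)Y_0/4}$ we have $Y_t\ge Y_0\lambda^t/4$ until $Y$ exceeds $N/2$. For $Y_0\ge1$ this takes at most $1+\log_\lambda(2N)$ generations.

When $Y_t\ge N/2$, the success probability is at least $\beta/(1+\beta)>1/2$. By Hoeffding's inequality, w.h.p.\ $Y$ stays above $N/2$ for the next $\log^2N$ generations. During this time
\[
\E[N-Y_{t+1}\mid\F_t]\le\frac2{1+\beta}(N-Y_t),
\]
so w.h.p.\ $N-Y$ vanishes within $2\log N/\log((1+\beta)/2)$ generations.
\end{proof}

\end{document}
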